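\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ldim}{\lambda\text{-}\mathrm{dim}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title{The $\lambda$-dimension of Gaussian rings and of their flat algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the $\lambda$-dimension of a commutative Gaussian ring $R$ is at most $4$, and a Gaussian ring of $\lambda$-dimension $4$ is constructed. The same bound holds for polynomial rings over $R$ in any number of indeterminates, for flat finitely presented $R$-algebras, and for their localizations. When $R$ is arithmetic, all these algebras have $\lambda$-dimension at most $3$, which is Couchot's bound for $R$ itself. Neither flatness nor finite presentation can be omitted. The proofs rest on a rigidity theorem for $\Tor$ and on a uniform degree bound for syzygies of polynomial matrices over Gaussian rings.
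\end{abstract}
\maketitle

\section{Introduction, definitions and preliminaries}\label{S:pre}

Rings and algebras are commutative and unital. For an $R$-module $E$, let $\lambda_R(E)$ be the supremum of the integers $n$ for which there is an exact sequence
\[F_n\to\cdots\to F_0\to E\to 0\]
with each $F_i$ free of finite rank, or $-1$ if there is no such $n$. Following Vasconcelos \cite[Chapter 8]{Vas}, the {\it $\lambda$-dimension} $\ldim(R)$ is the infimum of the $n\geq0$ such that every module with $\lambda_R(E)\geq n$ has $\lambda_R(E)=\infty$. Thus $\ldim(R)\leq1$ means that $R$ is coherent.

A {\it valuation ring} is a ring whose ideals form a chain; it may have zero divisors. A ring is {\it arithmetic} if its localizations at maximal ideals are valuation rings. It is an {\it fqf-ring} if each finitely generated ideal is flat modulo its annihilator. It is {\it Gaussian} if $c(fg)=c(f)c(g)$ for all polynomials $f,g$ in one indeterminate, where $c(f)$ is the ideal generated by the coefficients of $f$. One has the strict implications (see \cite{Cou2})

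\centerline{arithmetic ring $\Rightarrow$ fqf-ring $\Rightarrow$ Gaussian ring.}

Couchot proved that arithmetic rings have $\lambda$-dimension at most $3$, and at most $2$ if they are reduced \cite[Theorem 2.1]{Cou1}. He later extended the bound $3$ to fqf-rings and found a local Gaussian ring of $\lambda$-dimension at least $3$ \cite[Theorem 4.7 and Example 4.3]{Cou2}. Polynomial rings were one of the original motivations for this invariant. They are known to be coherent when the base is semihereditary \cite[Corollary 7.3.4]{Gla}, and resolutions over polynomial rings on coherent valuation rings are studied by Gr\"obner methods in \cite{GLNY}. We know of no earlier finite bound for the $\lambda$-dimension of a general Gaussian ring, or of $R[x]$ for a general arithmetic ring $R$.

In section~\ref{S:dim} we obtain the optimal bounds in both directions at once. Polynomial rings and flat finitely presented algebras have $\lambda$-dimension at most $3$ over an fqf-ring, and at most $4$ over a Gaussian ring. The value $4$ is attained by a Gaussian ring.

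The two ingredients are proved in sections~\ref{S:tor} and~\ref{S:deg}, which depend only on the present section. The first is a rigidity theorem for $\Tor$. The second extends to Gaussian rings the degree bound for syzygies that Aschenbrenner \cite{Asc} obtained over semihereditary rings.

We shall use the following known results.
\begin{itemize}
\item[(A)] If $0\to E'\to E\to E''\to0$ is exact, then $\lambda(E'')\geq\min\{\lambda(E),\lambda(E')+1\}$ and $\lambda(E')\geq\min\{\lambda(E),\lambda(E'')-1\}$ \cite[Theorem 2.1.2]{Gla}.
\item[(B)] A finitely presented module over a valuation ring $R$ is a finite direct sum of modules $R/aR$ \cite[Theorem 1]{War}. So every $R$-module is a direct limit of such sums.
\item[(C)] Let $R=\varinjlim R_\alpha$ be a direct limit of $R_0$-algebras and $E$ a finitely presented $R_0[x_1,\dots,x_n]$-module. If $E\otimes_{R_0}R$ is flat over $R$, then $E\otimes_{R_0}R_\alpha$ is flat over $R_\alpha$ for large $\alpha$ \cite[Tag 02JO]{Sta}.
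\item[(D)] Let $R$ be local with residue field $k$, let $B$ be the localization of $R[x_1,\dots,x_n]$ at a prime over the maximal ideal, and let $E$ be a finitely presented $B$-module. If $\Tor_1^R(E,k)=0$, then $E$ is flat over $R$ \cite[Tag 0471]{Sta}.
\item[(E)] Being Gaussian is a local property. By Tsang's criterion, a local ring $R$ is Gaussian if and only if, for all $a,b\in R$, the ideal $(a,b)^2$ equals $a^2R$ or $b^2R$, and the conditions $(a,b)^2=a^2R$, $ab=0$ imply $b^2=0$ \cite[Theorem 2.2]{BaGl}.
\item[(F)] Being fqf is a local property. A local fqf-ring $R$ with nilradical $N$ either is a valuation ring, or is such that $N^2=0$, $R/N$ is a valuation domain, and $N$ is divisible and torsion-free over $R/N$ \cite[Theorem 2.12]{Cou2}.
\end{itemize}

\begin{lemma}\label{L:change}
The following assertions hold.
\begin{enumerate}
\item If $A$ is a factor ring of $A'$ and $\lambda_{A'}(A)=\infty$, then $\lambda_A(E)=\lambda_{A'}(E)$ for every $A$-module $E$.
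\item If $E$ is finitely presented over $P=R[x_1,\dots,x_n]$ and flat over $R$, then $\lambda_P(E)=\infty$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} (1) Finite generation means the same over both rings. Given an exact sequence $0\to K\to A^r\to E\to0$, (A) gives $\lambda(E)=\lambda(K)+1$ over both rings. By induction on $n$, the condition $\lambda(E)\geq n$ means the same over both.

(2) By (C), $E=E_0\otimes_{R_0}R$, where $R_0$ is a finitely generated subring of $R$ and $E_0$ is a finitely generated $R_0[x_1,\dots,x_n]$-module that is flat over $R_0$. A resolution of $E_0$ by free modules of finite rank stays exact under $-\otimes_{R_0}R$. \qed

\bigskip
The next proposition is known (see \cite{Luc}); we include its short proof.

\begin{proposition}\label{P:gauss}
Let $R$ be a local Gaussian ring and $D=\{r\in R\mid r^2=0\}$. Then $D$ is an ideal, $D^2=0$, and $R/D$ is a valuation ring. If $a\notin D$, then $(0:a)\subseteq D\subseteq aR+(0:a)$.
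\end{proposition}

\textbf{Proof.} By (E), $(a,b)^2=0$ for $a,b\in D$, so $D$ is an ideal of square zero. Again by (E), $ab=0$ forces $a\in D$ or $b\in D$. Let $a\notin D$. If $(a,b)^2=a^2R$, then $ab=ra^2$ for some $r$, whence $b\in aR+(0:a)\subseteq aR+D$. This applies to every $b\in D$. Up to exchanging $a$ and $b$, it also applies to every $b\notin D$. \qed

\bigskip
Our examples use a variant of the construction in \cite[Proposition 1.1]{Cou1}.

\begin{proposition}\label{P:seq}
Let $t$ be a nonunit of a ring $Q$, and put
\[R=\{(r,(c_i))\in Q\times(Q/tQ)^{\mathbb N}\mid c_i=r+tQ\text{ for all but finitely many }i\}.\]
Let $e_i\in R$ be the idempotent with $i$-th component $1$ and all other components $0$. Then $R=Q\oplus\bigoplus_iRe_i$, with $Q$ embedded diagonally. Every localization of $R$ at a prime ideal is a localization of $Q$ or of $Q/tQ$.
\end{proposition}

\textbf{Proof.} The decomposition is clear. In a localization at a prime, either some $e_i$ becomes $1$ or all of them become $0$. So we get a localization of $Re_i\simeq Q/tQ$ or of $R/\sum_iRe_i\simeq Q$. \qed

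\section{The $\lambda$-dimension}\label{S:dim}

Here is the main result.

\begin{theorem}\label{T:main}
Let $R$ be a Gaussian ring, $B$ a flat finitely presented $R$-algebra, $X$ an arbitrary (possibly empty) set of indeterminates, and $A$ the localization of $B[X]$ at a multiplicative subset. Then:
\begin{enumerate}
\item $\ldim(A)\leq4$.
\item If $R$ is an fqf-ring, in particular if $R$ is arithmetic, then $\ldim(A)\leq3$.
\item If $R$ is reduced, then $\ldim(A)\leq2$.
\item If $R$ is coherent, then $A$ is coherent.
\end{enumerate}
Each bound is attained with $A=R$ for a suitable $R$.
\end{theorem}

We test finite generation against a direct power of $R$, an idea that goes back to Chase \cite{Cha}.

\medskip
\textbf{Proof.} Write $B$ as a factor ring of a polynomial ring $P_0$ over $R$ in finitely many indeterminates. By Lemma~\ref{L:change}(2), $\lambda_{P_0}(B)=\infty$. By flat base change, $A$ is a factor ring of a localization $A'$ of $P_0[X]$ with $\lambda_{A'}(A)=\infty$. Lemma~\ref{L:change}(1) now allows us to assume that $A=\Sigma^{-1}R[X]$.

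Let $\ell=4,3,2,1$ in the four cases respectively. Consider an exact sequence of free $A$-modules of finite rank, indexed by $\ell,\dots,0$. We show that its leftmost map has a finitely generated kernel. Repeating this step extends any finite $\ell$-presentation indefinitely, and so gives $\ldim(A)\leq\ell$.

Multiply the matrices by elements of $\Sigma$ so that they lift to $R[X]$ and consecutive products vanish there. The sequence is then $F\otimes_PA$ for a complex
\[F:\quad F_\ell\xrightarrow{d_\ell}F_{\ell-1}\to\cdots\to F_1\xrightarrow{d_1}F_0\]
of free modules of finite rank over some $P=R[x_1,\dots,x_n]$. The ring $A$ is flat over $P$. Hence $F_\p$ is exact whenever $\p$ is the contraction of a prime of $A$. Put $E=\operatorname{coker}d_1$ and $Z=\ker d_\ell$, and suppose that $Z\otimes_PA$ is not finitely generated.

Let $I$ be the set of finitely generated submodules of $Z$. By Theorem~\ref{T:deg}, $Z$ is generated by vectors of degree at most some integer $c$. So for each $\alpha\in I$ there are a vector $z_\alpha\in Z$ of degree at most $c$ and a prime $\mathfrak a_\alpha$ of $A$, with contraction $\p_\alpha$ in $P$, such that
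\begin{equation}\label{Q:z}
fz_\alpha\notin\alpha\quad\text{for all }f\in P\setminus\p_\alpha .
\end{equation}
Fix an ultrafilter on $I$ containing all the sets $\{\alpha\mid\alpha\supseteq\beta\}$, $\beta\in I$. The words ``almost all'' refer to it.

Put $S=R^I$. The ring $S[x]=P\otimes_RS$ consists of the families $(f_\alpha)\in P^I$ of bounded degree, and
\[\q=\{(f_\alpha)\in S[x]\mid f_\alpha\in\p_\alpha\text{ for almost all }\alpha\}\]
is a prime ideal. Its contraction $\p$ in $P$ is also the contraction of the prime of $A$ formed by the elements lying in almost all $\mathfrak a_\alpha$. Therefore $F_\p$ is exact and $\lambda_{P_\p}(E_\p)\geq\ell$. Extend $F$ by a free $P$-module $F_{\ell+1}$, of arbitrary rank, mapping onto $Z$. Then
\[T_j:=\Tor_j^R(E,S)_\q\simeq H_j(F\otimes_RS)_\q\qquad(j\leq\ell).\]

{\it We have $T_j=0$ for $1\leq j<\ell$.} Let $w=(w_\alpha)$ be a cycle of $F_j\otimes_RS$. Since $F_{\p_\alpha}$ is exact, the linear system
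\[fw_\alpha=d_{j+1}y\]
has a solution $(f,y)\in P\oplus F_{j+1}$ with $f\notin\p_\alpha$. The sizes and degrees of these systems are bounded independently of $\alpha$. By Theorem~\ref{T:deg}, their solution modules are generated in degrees bounded independently of $\alpha$. One of these generators, say $(f_\alpha,y_\alpha)$, must have $f_\alpha\notin\p_\alpha$. Then $(f_\alpha)\in S[x]\setminus\q$, and $(f_\alpha)w$ is the boundary of $(y_\alpha)\in F_{j+1}\otimes_RS$.

{\it We have $T_\ell\neq0$.} The family $z=(z_\alpha)$ is a cycle of $F_\ell\otimes_RS$. Suppose that $(f_\alpha)z$ is the boundary of some $y\in F_{\ell+1}\otimes_RS$, with $(f_\alpha)\notin\q$. Only finitely many basis vectors of $F_{\ell+1}$ occur in $y$. Their images generate some $\beta\in I$, and $f_\alpha z_\alpha\in\beta$ for all $\alpha$. But almost all $\alpha$ satisfy both $\alpha\supseteq\beta$ and $f_\alpha\notin\p_\alpha$, contrary to \eqref{Q:z}.

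In cases (1) and (2), these two facts contradict Theorem~\ref{T:tor}. In case (3), $R$ is locally a valuation domain by Proposition~\ref{P:gauss}, so $T_2=0$. In case (4), $S$ is flat over $R$ by \cite{Cha}, so $T_1=0$. This proves the four bounds.

Those in (2) and (3) are attained by \cite[Examples 2.2 and 2.3]{Cou1}, and a nonnoetherian valuation domain has $\lambda$-dimension $1$. The next example deals with (1). \qed

\begin{example}\label{E:four}
Let $k$ be a field and $Q=k[[t,y]]/(ty,y^2)=k[[t]]\oplus ky$. The product of two nonunits of $Q$ is the product of their components in $k[[t]]$, so $Q$ is Gaussian by (E). The ring $Q/tQ=k[y]/(y^2)$ is a valuation ring. Hence the ring $R$ of Proposition~\ref{P:seq} is Gaussian. Computing in $Q$ and in $Q/tQ$, we find in $R$
\[(0:t+y)=yR,\qquad(0:y)=tR\oplus yR,\qquad(0:t)=yR+\sum_iRe_i .\]
The last ideal is not finitely generated, since modulo $yR$ it is an infinite direct sum of nonzero modules. So $tR\oplus yR$ is not finitely presented. By (A) we get in turn
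\[\lambda_R(yR)=1,\qquad\lambda_R((t+y)R)=2,\qquad\lambda_R(R/(t+y)R)=3 .\]
Thus $\ldim(R)=4$. By faithful flatness and the theorem, $\ldim(R[X])=4$ for every set $X$.
\end{example}

The hypotheses on the algebra $B$ are both needed.

\begin{example}\label{E:need}
Apply Proposition~\ref{P:seq} to $Q=k[t]$. The resulting ring $R$ is reduced and arithmetic, and $(0:t)=\sum_iRe_i$ is not finitely generated. Put $x_0=t$ and, for even $m$,
\[A=A_m=R[x_1,\dots,x_m]/(x_0x_1,x_1x_2,\dots,x_{m-1}x_m).\]
This algebra is finitely presented over $R$. It is also finitely generated and flat over the von Neumann regular ring $k+\sum_ike_i$. We show that $\ldim(A_m)\geq m+2$.

For $U\subseteq\{0,\dots,m\}$, let $I_U$ be the ideal generated by the $x_i$ with $i\in U$. The multigrading by $x_1,\dots,x_m$ shows that, for $j\geq1$ and $j\notin U$,
\begin{equation}\label{Q:colon}
(I_U:x_j)=I_U+x_{j-1}A+x_{j+1}A,\quad\text{where }x_{m+1}=0 .
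\end{equation}
Apply (A) to the exact sequences $0\to A/(I_U:x_j)\to A/I_U\to A/I_{U\cup\{j\}}\to0$. By induction on $s$, and for fixed $s$ on $|U|$, we get $\lambda_A(A/I_U)\geq s+1$ whenever $U\subseteq\{s,\dots,m\}$. In particular $\lambda_A(A/x_mA)\geq m+1$.

This number is finite for $m=0$. Suppose that it is infinite for some even $m\geq2$. By \eqref{Q:colon} and (A), the modules $A/(x_{m-1})$ and $A/(x_{m-2},x_m)$ also have $\lambda=\infty$. The element $x_m$ is regular on the first, and $x_{m-1}$ is regular on the second. So the $A$-modules $A_{m-2}$ and $A_{m-2}/(x_{m-2})$ have $\lambda=\infty$. By Lemma~\ref{L:change}(1), the number is infinite for $m-2$ too. Descending to $m=0$ gives a contradiction.
\end{example}

\begin{remark}
No bound exists for the larger class of Pr\"ufer rings, in which finitely generated regular ideals are invertible. Self-injective rings are Pr\"ufer, since their regular elements are units, and their $\lambda$-dimension can be arbitrarily large \cite[Remark 2.6]{Cou1}.
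\end{remark}

\section{Rigidity of Tor}\label{S:tor}

In this section unmarked tensor products and $\Tor$ modules are taken over $R$. If $E$ and $N$ are modules over $R$-algebras $B$ and $B'$, then $\Tor_i(E,N)$ is a $B\otimes B'$-module, and so can be localized at primes of this ring.

\begin{theorem}\label{T:tor}
Let $R$ be a Gaussian ring, $P=R[x_1,\dots,x_n]$, $E$ a $P$-module and $S$ an $R$-algebra. Let $\q$ be a prime of $P\otimes S$ with contraction $\p$ in $P$, and put $T_i=\Tor_i(E,S)_\q$.
\begin{enumerate}
\item If $\lambda_{P_\p}(E_\p)\geq3$ and $T_2=T_3=0$, then $T_4=0$.
\item If $R$ is an fqf-ring and $T_1=T_2=0$, then $T_3=0$.
\end{enumerate}
\end{theorem}

Two preliminary results are needed. The first settles the case of valuation rings.

\begin{proposition}\label{P:val}
Let $R$ be a valuation ring, $E$ and $N$ modules over $R$-algebras $B$ and $B'$, and $\q$ a prime of $B\otimes B'$. If $\Tor_1(E,N)_\q=0$, then $\Tor_3(E,N)_\q=0$.
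\end{proposition}

\textbf{Proof.} We first show that, for $R$-linear maps $u:R/aR\to R/a'R$ and $v:Y\to N$,
\begin{equation}\label{Q:ghost}
\Tor_1(u,v)=0\quad\text{implies}\quad\Tor_3(u,v)=0 .
\end{equation}
Let $u$ be multiplication by $r$, with $ra=sa'$. If $ra=0$, then $u$ factors through $R$ and we are done. Suppose that $ra\neq0$. Dimension shifting identifies $\Tor_3(u,v)$ with $\Tor_1(\sigma,v)$, where $\sigma:(0:a)\to(0:a')$ is multiplication by $s$.

Recall that $(0:c)=e(0:ce)$ whenever $ce\neq0$ \cite[Proposition 2.10]{Cou1}. By (B), the $R/aR$-module $(0:a)$ is a direct limit of finite sums of modules $R/cR$ with $a=ce$. Since $(0:c)=e(0:a)$, every map $R/cR\to(0:a)$ factors through the map $R/cR\to R/aR$ given by $e$. Hence $\Tor_1((0:a),Y)$ is generated by the images of the maps $\Tor_1(\beta,1_Y)$, where $\beta:R/aR\to(0:a)$.

Given such a $\beta$, write $\beta(1)=rw$ with $w\in(0:ra)$. Then $sw\in(0:a')$ defines a map $\beta':R/a'R\to(0:a')$, and $\sigma\beta=\beta'u$. So
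\[\Tor_1(\sigma,v)\circ\Tor_1(\beta,1_Y)=\Tor_1(\beta',1_N)\circ\Tor_1(u,v)=0,\]
which proves \eqref{Q:ghost}.

By (B), $\Tor_3(E,N)$ is generated by the images of the maps $\Tor_3(u,v)$, where $u:R/aR\to E$ and $v:R/bR\to N$. Fix $u$ and $v$. The module $\Tor_1(R/aR,R/bR)\simeq(aR\cap bR)/abR$ is cyclic. So there is $\mu=\sum_jf_j\otimes g_j\notin\q$ with $\sum_j\Tor_1(f_ju,g_jv)=0$.

Write $E$ as a direct limit as in (B). The maps $f_ju$ lift to a sufficiently late term in such a way that this relation still holds. Let $u_j:R/aR\to R/a'R$ be the components of the lifts in one cyclic summand of that term. The submodules of $\operatorname{Hom}_R(R/aR,R/a'R)$ form a chain, so $u_j=r_ju_0$ for a single map $u_0$ and elements $r_j\in R$. Thus, for every $i$,
\[\sum_j\Tor_i(u_j,g_jv)=\Tor_i\Bigl(u_0,\sum_jr_jg_jv\Bigr).\]
This map vanishes for $i=1$, hence for $i=3$ by \eqref{Q:ghost}. As this holds in each summand, $\mu$ kills the image of $\Tor_3(u,v)$. \qed

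\bigskip
The next lemma adapts an argument of Burch \cite[Theorem 5]{Bur}, developed for submodules by Dey and Kobayashi \cite{DeKo}. There the ideal $J$ is the maximal ideal of a noetherian local ring.

\begin{lemma}\label{L:burch}
Let $B,B'$ be algebras over a ring $R$, and $\q$ a prime of $B\otimes B'$. Let
\[0\to U\to F\to X\to0,\qquad0\to U'\to F'\xrightarrow{\pi}X'\to0\]
be exact sequences of $B$-modules and $B'$-modules, with $F,F'$ flat over $R$ and $\Tor_2(X,X')_\q=0$. Let $J$ be an ideal of $R$. Assume one of the following:
\begin{itemize}
\item[i)] $J^2=0$;
\item[ii)] $J=aR\oplus W$ with $J(0:a)=0$, the module $X'$ embeds in a flat $R$-module, and $\Tor_1(X,X')_\q=0$.
\end{itemize}
Then the natural map $(U\cap JF)\otimes(U'\cap JF')\to(U/JU\otimes U'/JU')_\q$ is zero.
\end{lemma}

\textbf{Proof.} The map $\iota:(U\otimes U')_\q\to(U\otimes F')_\q$ is injective, because its kernel is $\Tor_2(X,X')_\q$. Let $u\in U\cap JF$ and $u'\in U'\cap JF'$. In case i) we have $Ju=0$, so $\iota(u\otimes u')=0$ and we are done.

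In case ii), $aW\subseteq aR\cap W=0$, and therefore $JW=0$. Write $u'=af+w$ with $f\in F'$ and $w\in WF'$. Let $G$ be a flat module containing $X'$. Since $aG\cap WG=0$, we have $a\pi(f)=\pi(w)=0$, so $af$ and $w$ lie in $U'$. As $Wu=0$, the injectivity of $\iota$ gives $u\otimes w=0$.

By flatness $\pi(f)\in(0:a)G$, so $J\pi(f)=0$. Hence $u\otimes\pi(f)$ vanishes in $F\otimes X'$. It then vanishes in $(U\otimes X')_\q$, because $\Tor_1(X,X')_\q=0$. So $u\otimes f=\iota(v)$ for some $v$. Using the injectivity of $\iota$ once more, we obtain $u\otimes u'=u\otimes af=av\in J(U\otimes U')_\q$. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:tor}.} Let $h=4$ in (1) and $h=3$ in (2), and suppose that $0\neq\xi\in T_h$. Replace $\q$ by a prime inside it that is minimal over the annihilator of $\xi$. Then localize $R$, $S$ and $E$ at the contractions of $\q$. The hypotheses persist. Now $R$ is local, with maximal ideal $M$ and residue field $k$. The algebras $S$ and $B=P_\p$ are local, $E$ is a $B$-module, and $\q$ is a prime of $B\otimes S$ lying over all three maximal ideals. Each element of $M$ has a power that kills $\xi\neq0$. Consequently,
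\begin{equation}\label{Q:noreg}
\text{no element of $M$ acts injectively on $\Tor_h(E,S)$.}
\end{equation}

We record two facts about a $B$-module $G$ that is flat over $R/J$, where $J\subseteq M$.
\begin{itemize}
\item[(a)] If $g\in G$ is killed by some $r\in R\setminus J$, then $g\in(J:r)G\subseteq MG$.
\item[(b)] If $G\neq MG$ and $Y$ is an $S/JS$-module with $(G\otimes Y)_\q=0$, then $Y=0$.
\end{itemize}
For (b), let $\kappa$ be the residue field of $S$. The module $H=(G\otimes S)_\q$ is flat over $S/JS$. Its fibre $H\otimes_S\kappa=(G/MG\otimes_k\kappa)_\q$ is nonzero, because $B/MB\to(B/MB\otimes_k\kappa)_\q$ is flat and local. So $H$ is faithfully flat over $S/JS$, and $(G\otimes Y)_\q=H\otimes_SY$.

Let $B'$ be a polynomial $R$-algebra mapping onto $S$, and write $\q$ also for its inverse image in $B\otimes B'$. Choose exact sequences
\begin{align*}
&0\to K\to F_0\to E\to0, &&0\to L\to F_1\to K\to0,\\
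&0\to K'\to F'_0\to S\to0, &&0\to L'\to F'_1\to K'\to0,
\end{align*}
with $F_i$ free over $B$ and $F'_i$ free over $B'$. For an ideal $J\subseteq M$, put $G_i=\Tor_i(E,R/J)$ and $N_i=\Tor_i(R/J,S)$. Thus
\begin{align*}
G_1&=(K\cap JF_0)/JK, & G_2&=(L\cap JF_1)/JL,\\
N_1&=(K'\cap JF'_0)/JK', & N_2&=(L'\cap JF'_1)/JL'.
\end{align*}

Suppose first that $M^2=0$, and take $J=M$. By Lemma~\ref{L:burch} i), the injection $G_1\otimes N_1\to K/MK\otimes K'/MK'$ vanishes at $\q$. By (b), $G_1=0$ or $N_1=0$. Since $M$ is nilpotent, $E$ or $S$ is then flat, which is impossible. So $M^2\neq0$.

\medskip
{\it Proof of (2).} By Proposition~\ref{P:val}, $R$ is not a valuation ring. So its nilradical $N$ is as described in (F), and there is $c\in M\setminus N$. Every $r\notin N$ is regular and satisfies $N\subseteq rR$. Thus $R/cR$ is a valuation ring. By (B), its modules are direct limits of sums of modules $R/rR$ with $r$ regular, so they have flat dimension at most $1$ over $R$. The exact sequence $0\to L\xrightarrow{c}L\to L/cL\to0$ now shows that $c$ acts injectively on $\Tor_1(L,S)=\Tor_3(E,S)$. This contradicts \eqref{Q:noreg}.

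\medskip
{\it Proof of (1).} Take $F_0$ and $F_1$ of finite rank. Then $E$, $K$ and $L$ are finitely presented over $B$. Let $D$ be as in Proposition~\ref{P:gauss}; we have $D\neq M$.

Call a finitely generated ideal $J\subseteq M$ {\it admissible} if $J\not\subseteq D$ and $E/JE$, $K/JK$, $L/JL$ are flat over $R/J$. Such ideals exist by (C), since $k=\varinjlim R/J$ and the three modules are localizations of finitely presented $P$-modules. A finitely generated proper ideal containing an admissible ideal is admissible.

For admissible $J$, the exact sequences
\begin{gather*}
0\to G_1\to K/JK\to F_0/JF_0\to E/JE\to0,\\
0\to G_2\to L/JL\to F_1/JF_1\to K/JK\to0
\end{gather*}
show that $G_1$ and $G_2$ are flat over $R/J$, and are pure in $K/JK$ and $L/JL$ respectively. They also give $G_1/MG_1=\Tor_1(E,k)$ and $G_2/MG_2=\Tor_1(K,k)$. Neither $E$ nor $K$ is flat, since $T_4\neq0$. So (D) yields $G_i\neq MG_i$ for $i=1,2$.

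\medskip
{\it Step 1. One of the following holds:}
\begin{itemize}
\item[($\alpha$)] $M$ is admissible, and $M=aR\oplus W$ with $M(0:a)=0$;
\item[($\beta$)] some principal ideal $bR\supseteq D$ is admissible.
\end{itemize}

Let $J$ be admissible. As $G_1/MG_1$ is nonzero and embeds in $K/MK$, there is $e\in K\cap JF_0$ with $e\notin MK$. The ideal $(0:J)$ kills $e$, so (a), applied to $K/JK$, gives $(0:J)\subseteq J$. Choose $a\in J\setminus D$ with $J+D=aR+D$. By Proposition~\ref{P:gauss}, $(0:a)$ kills $D$, and hence it kills $J$. Therefore $(0:a)\subseteq J$, and
\[J=aR+(0:a)=aR+D .\]
If $J=M$, then $(0:a)$ is a $k$-vector space. Taking for $W$ a complement of $aR\cap(0:a)$ in it, we get ($\alpha$).

Otherwise choose $b\in M\setminus J$. Since $R/D$ is a valuation ring, the admissible ideal $J'=J+bR$ equals $bR+D=bR+(0:b)$. We claim that $(0:b)\subseteq MJ$.

Let $c\in(0:b)$. Then $c\in D\subseteq J$ and $cJ=0$. If $z\in F_1$ maps to $e$, it follows that $cz\in L\cap JF_1$. The class of $cz$ in $G_2$ is killed by $b\notin J$. By (a), $cz\in MJF_1+JL$. The natural map
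\[JF_1\simeq J\otimes F_1\longrightarrow(J/MJ)\otimes_k(K/MK)\]
kills $MJF_1+JL$ and sends $cz$ to $\bar c\otimes\bar e$. Since $\bar e\neq0$, we get $c\in MJ$, as claimed. So $J'=bR+MJ'$, and Nakayama's lemma gives $J'=bR$. This is ($\beta$).

\medskip
{\it Step 2. If $J=aR\oplus W$ is admissible and $J(0:a)=0$, then $N_1=N_2=0$.}

For $i=1,2$, both $\Tor_i(E,K')_\q$ and $\Tor_i(K,S)_\q$ are isomorphic to $T_{i+1}=0$. Moreover $K'$ and $K$ embed in flat $R$-modules. So Lemma~\ref{L:burch} ii) applies to $(X,X')=(E,K')$ and, with the two algebras exchanged, to $(X,X')=(S,K)$. It shows that the maps
\[G_1\otimes N_2\to K/JK\otimes L'/JL',\qquad G_2\otimes N_1\to L/JL\otimes K'/JK'\]
vanish at $\q$. They are injective, because $G_1$ and $G_2$ are flat over $R/J$ and pure. By (b), $N_2=N_1=0$.

\medskip
{\it Step 3. There is $c\in M$ such that $\Tor_1(Y,S)=\Tor_2(Y,S)=0$ for all $R/cR$-modules $Y$.}

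In case ($\alpha$) take $c=a$. Then $M^2\subseteq cR$, so $MY$ and $Y/MY$ are $k$-vector spaces. Step~2 with $J=M$ gives the assertion.

In case ($\beta$) take $c=b$. Then $R/bR$ is a valuation ring. Also $D\subseteq bM$, since $b\notin D$. If $r\notin bR$, then $b\in rR+D\subseteq rR+bM$, and so $b\in rR$. By (B), $Y$ is a direct limit of sums of modules $R/rR$ with $bR\subseteq rR\subseteq M$. These ideals $rR$ are admissible, and Step~2 applies to them with $W=0$.

\medskip
Finally, let $X$ be any $R$-module. Multiplication by $c$ factors as $X\to cX\to X$. The kernel of the first map and the cokernel of the second are $R/cR$-modules. By Step~3, both maps induce injections on $\Tor_1(-,S)$. Taking for $X$ a third syzygy of $E$, we see that $c$ acts injectively on $\Tor_4(E,S)$. This contradicts \eqref{Q:noreg}. \qed

\section{Degrees of syzygies}\label{S:deg}

The degree of a vector of polynomials is the largest total degree of its entries. The kernels in the next theorem need not be finitely generated.

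\begin{theorem}\label{T:deg}
For all $n$ and $m$ there is an integer $c$ with the following property. Let $R$ be a Gaussian ring, and let $\varphi$ be a matrix over $R[x_1,\dots,x_n]$ with at most $m$ rows, at most $m$ columns, and entries of degree at most $m$. Then $\ker\varphi$ is generated by vectors of degree at most $c$.
\end{theorem}

We work with nonnegatively graded modules over $R[x]=R[x_0,\dots,x_n]$. For such a module $X$, let $\rho(X)$ be the least $r\geq0$ (or $\infty$) such that all the Koszul homology modules $H_i(x;X)=\Tor_i^{R[x]}(X,R)$ vanish in degrees greater than $r$. The following properties are immediate.
\begin{itemize}
\item $X$ is generated in degrees at most $\rho(X)$.
\item In a short exact sequence, the value of $\rho$ on each term is at most the maximum of its values on the other two.
\item An upper bound for $\rho$ passes to direct sums and direct limits, and can be checked locally on $\operatorname{Spec}R$.
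\item $\rho(X)$ is finite if $X$ is an $(R/J)[x]$-module with $\lambda_{(R/J)[x]}(X)=\infty$ for some ideal $J$.
\end{itemize}

Suppose that $R$ is arithmetic and that $X$ is finitely presented. By (B), applied in each degree, $X_M$ is a direct sum of modules $R_M/aR_M$ for every prime $M$ of $R$. The set of proper ideals $aR_M$ that occur is well defined, by the Krull--Schmidt--Azumaya theorem. Let $\tau(X)$ be the supremum over $M$ of the cardinality of this set.

The filtration in the next proof is modelled on the flattening sequences used by Gabber and Ramero \cite{GaRa} over valuation domains.

\begin{proposition}\label{P:finite}
If $R$ is arithmetic and $X$ is a finitely presented graded $R[x]$-module, then $\rho(X)$ and $\tau(X)$ are finite.
\end{proposition}

\textbf{Proof.} Fix a prime $M$ of $R$, with residue field $k$. By quasi-compactness, it suffices to prove the assertion near $M$, that is, after inverting an element outside $M$. If $X_M$ is flat over $R_M$, then $X$ is flat near $M$ by (C). There $\tau(X)\leq1$, and $\rho(X)$ is finite by Lemma~\ref{L:change}(2).

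Otherwise write $X_M=\bigoplus_jR_M/a_jR_M$ with $a_j\in MR_M$. This module becomes free modulo the union of the chain of ideals $a_jR_M$. By (C), $X_M/bX_M$ is flat over $R_M/bR_M$ for some $b=a_j$, and $b\neq0$. We may take $b\in R$. By (C) again, after inverting an element outside $M$ we may assume that $X/bX$ is flat over $R/bR$. Then $\lambda_{(R/bR)[x]}(X/bX)=\infty$, and $\rho(X/bX)$ is finite.

Write $X=F/K$, with $F$ graded free of finite rank. The image of $K/bK$ in $F/bF$ is finitely presented over $(R/bR)[x]$. So $(K\cap bF)/bK$ is finitely generated, and hence so is $K\cap bF$. Therefore
\[X'=bX=bF/(K\cap bF)\]
is finitely presented over $R'[x]$, where $R'=R/(0:b)$ is arithmetic and $(0:b)\subseteq M$. We have
\[\rho(X)\leq\max\{\rho(X'),\rho(X/bX)\},\qquad\tau(X)\leq\tau(X')+1 .\]
To see the second inequality, let $Q$ be a prime of $R$. If $b\notin Q$, then $X_Q=X'_Q$. If $b\in Q$, flatness modulo $b$ gives $a\in bR_Q$ for each nonzero summand $R_Q/aR_Q$ of $X_Q$. This summand contributes $R_Q/(aR_Q:b)$ to $X'_Q$, and $aR_Q=b(aR_Q:b)$. So distinct ideals give distinct ideals, of which at most one is the unit ideal.

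Thus, if the assertion fails for $X$ near $M$, it fails for $X'$ near $M/(0:b)$. Multiplication by $b$ induces a surjection $X\otimes_Rk\to X'\otimes_{R'}k$. It is not injective, since $b$ kills the summand $R_M/bR_M$. Repeating the argument would give an infinite sequence of proper surjections starting from the noetherian $k[x]$-module $X\otimes_Rk$, which is impossible. \qed

\bigskip
Say that $X$ has {\it size at most $m$} if it is the cokernel of a graded map between free modules of rank at most $m$ whose basis elements have degrees between $0$ and $m$. From now on, {\it bounded} means bounded by a function of $n$ and $m$ alone. As in \cite{Asc}, uniformity comes from passing to a direct product of rings.

We also use the following fact: over a valuation ring $C$, a finitely generated submodule of an $r$-generated module is $r$-generated. It suffices to check this for submodules of $C^r$. Choose a generator whose first coordinate divides those of the other generators, use it to clear their first coordinates, and apply induction on $r$.

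\begin{proposition}\label{P:uniform}
Let $C$ be a valuation ring and $X$ a graded $C[x]$-module of size at most $m$.
\begin{enumerate}
\item $\rho(X)$ and $\tau(X)$ are bounded.
\item Let $Y$ be any $C$-module, and let $H\subseteq X\otimes_CY$ be a $C[x]$-submodule generated by at most $m$ homogeneous elements of degree at most $m$. Then $\rho((X\otimes_CY)/H)$ is bounded.
\end{enumerate}
\end{proposition}

\textbf{Proof.} (1) Otherwise there are pairs $(C_i,X_i)$ with $\rho(X_i)+\tau(X_i)\to\infty$. Passing to a subsequence, we may assume that their presentations have the same ranks and degrees. The presentation matrices then define a finitely presented graded module over $R[x]$, where $R=\prod_iC_i$. Each $X_i$ is its localization at a maximal ideal of $R$. The ring $R$ is arithmetic: for $a,b\in R$ there is an idempotent $e$ such that $ae$ divides $be$ and $b(1-e)$ divides $a(1-e)$. This contradicts Proposition~\ref{P:finite}.

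(2) By (B) and passage to direct limits, we may assume that $Y=\bigoplus_{l\in\Lambda}C/c_lC$ with $\Lambda$ finite. Each $X/c_lX$ has size at most $2m$, so $\rho(X\otimes_CY)$ is bounded. It remains to bound $\rho(H)$.

For $d\leq m$, the $C$-module $X_d$ has a bounded number of generators. So there is a map $\theta:C^r\to Y$, with $r$ bounded, such that $H$ lies in the image of $1_X\otimes\theta$. By (1), the $C$-module $X$ is a direct sum of copies of $C/a_1C,\dots,C/a_sC$, with $s$ bounded.

Let $V_j$ be the image of $C^r$ in $Y/a_jY=\bigoplus_lC/(a_j,c_l)$. Choose $\Lambda_j\subseteq\Lambda$ minimal such that the projection to the summands indexed by $\Lambda_j$ is injective on $V_j$. By minimality, the projection of $V_j$ meets each of these summands nontrivially. So it contains a direct sum of $|\Lambda_j|$ nonzero cyclic modules. Such a sum needs $|\Lambda_j|$ generators, whence $|\Lambda_j|\leq r$.

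Let $\pi:Y\to Y'$ be the projection to the at most $rs$ summands indexed by $\bigcup_j\Lambda_j$. Then $1_X\otimes\pi$ is injective on the image of $1_X\otimes\theta$, as one checks on each cyclic summand of $X$. So $H$ is isomorphic to its image $H'$ in $X\otimes_CY'$. Both $X\otimes_CY'$ and $(X\otimes_CY')/H'$ have bounded size. By (1), $\rho(H)$ is bounded. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:deg}.} The kernel, and its submodule generated by the vectors of degree at most $c$, commute with localization on $R$. So we may assume that $R$ is local. Let $D$ be as in Proposition~\ref{P:gauss}, put $C=R/D$, and denote reduction modulo $D$ by a bar.

Homogenize all entries of $\varphi$ to degree $m$ by means of $x_0$. This gives a graded map $\psi:F_1\to F_0$ whose cokernel $X$ has size at most $m$. By Proposition~\ref{P:uniform}(1), $\rho(\overline X)$ is bounded. Hence $Z=\ker\overline\psi$ is generated in bounded degrees. In each of these degrees $d$, the finitely generated $C$-submodules of $Z_d\subseteq(\overline F_1)_d$ have a bounded number of generators. So $Z$ is a directed union of submodules $Z_\alpha$, each generated by a bounded number of homogeneous elements of bounded degree.

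Since $D^2=0$, we have $DF_i=\overline F_i\otimes_CD$. The snake lemma gives an exact sequence of graded modules
\[Z\xrightarrow{\delta}\overline X\otimes_CD\to X\to\overline X\to0 .\]
Thus $DX$ is the direct limit of the modules $(\overline X\otimes_CD)/\delta(Z_\alpha)$, and $\rho(DX)$ is bounded by Proposition~\ref{P:uniform}(2). It follows that $\rho(X)$ is bounded, and then that $\rho(\ker\psi)$ is bounded. So $\ker\psi$ is generated in bounded degrees. Every element of $\ker\varphi$ homogenizes to an element of $\ker\psi$, and setting $x_0=1$ finishes the proof. \qed

\end{document}
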